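\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Vb}{\overline{V}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Adjoint Reidemeister torsions in all ranks]{A vanishing identity for adjoint Reidemeister torsions in all ranks}
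\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gang, Kim and Yoon proved that the inverse adjoint Reidemeister torsions of $\SL_2(\C)$-characters of the figure-eight knot exterior sum to zero, for every slope. We extend this identity to $\SL_N(\C)$ for all $N$, with the boundary condition given by a simple defect. It holds for every hyperbolic once-punctured torus bundle and every slope, with no assumption on the character variety.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The 3D-3D correspondence attaches a supersymmetric field theory to a knot in a closed 3-manifold, an integer $N\geq2$, and a type of defect along the knot. The twisted indices of this theory are expected to be sums of powers of adjoint Reidemeister torsions of flat $\SL_N(\C)$-connections. The defect prescribes the holonomy around the knot. It is \emph{maximal} if this holonomy has $N$ distinct eigenvalues, and \emph{simple} if one eigenvalue has multiplicity $N-1$ (see \cite{GKRY}). For $N=2$ the two types coincide, and the index in genus zero led Gang, Kim and Yoon to the following prediction.

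\begin{conjecture}[\cite{GKY}]\label{conj}
Let $M$ be a one-cusped hyperbolic 3-manifold whose variety of irreducible $\SL_2(\C)$-characters has pure dimension one. For every slope $\gamma$, the sum of $1/\Tor(M;\g_\rho,\gamma)$ over a generic level set of $\tr\rho(\gamma)$ is zero.
\end{conjecture}

They proved this for the figure-eight knot and all slopes \cite[Theorem 5.1]{GKY}. Yoon treated hyperbolic twist knots \cite{Yoon1}, and hyperbolic two-bridge knots with the meridian \cite{Yoon2}. Tran and Yamaguchi treated hyperbolic once-punctured torus bundles of tunnel number one \cite{TY}. The physical argument in \cite{GKY} is formulated for general $N$, and adjoint torsions in higher rank are studied in \cite{IM}. As far as we know, however, no such identity has been proved for $N\geq3$.

In this paper we prove the identity in every rank for the simple defect. Let $M$ be an orientable once-punctured torus bundle and let $\lambda$ be the boundary of a fiber. Thus $M$ is the exterior of a knot in a closed torus bundle, and $\lambda$ is the loop around the knot. Let $X_N(M)$ be the set of characters of representations $\rho:\pi_1(M)\to\SL_N(\C)$ for which $\rho(\lambda)$ is conjugate to
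\[
C_t=\diag(t^{1-N},t,\dots,t),\qquad t^k\neq1\ \text{ for }1\leq k\leq N.
\]
The number $t$ is part of the data, which matters only for $N=2$. For a slope $\gamma$, let $e_\gamma:X_N(M)\to\C^\times$ be the eigenvalue of $\rho(\gamma)$ on the $t^{1-N}$-eigenline of $\rho(\lambda)$. The torsion and the notion of $\gamma$-regularity for this boundary condition are defined in Section \ref{sec:torsion}.

\begin{theorem}\label{thm:main}
Let $M$ be a hyperbolic once-punctured torus bundle, let $N\geq2$, and let $\gamma$ be any slope. For all but finitely many $z\in\C^\times$, the set $e_\gamma^{-1}(z)\subset X_N(M)$ is finite, it consists of $\gamma$-regular characters, and
\[
\sum_{[\rho]\in e_\gamma^{-1}(z)}\frac{1}{\Tor(M;\g_\rho,\gamma)}=0.
\]
\end{theorem}

For $N=2$ this is the sum in Conjecture \ref{conj} (Remark \ref{rmk:two}). The figure-eight knot exterior is a once-punctured torus bundle, so \cite[Theorem 5.1]{GKY} is a special case.

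The proofs cited above use explicit equations for the character variety. We instead view $X_N(M)$, up to a finite cover, as the fixed locus of the monodromy on a family of moduli spaces of dimension $2N-2$. Our main tool is a residue theorem for such fixed loci (Theorem \ref{thm:res}). Maximal defects with $N\geq3$ are not covered. We show in Section \ref{sec:further} that for them the analogue of the dimension hypothesis in Conjecture \ref{conj} fails for infinitely many $N$, already for the figure-eight knot.

Section \ref{sec:moduli} describes the moduli spaces, and Section \ref{sec:torsion} expresses the torsion as a Jacobian. The residue theorem is proved in Section \ref{sec:res} and Theorem \ref{thm:main} in Section \ref{sec:proof}.

\section{The moduli space for a simple defect}\label{sec:moduli}

The spaces in this section are the multiplicative Calogero--Moser spaces, also called deformed Hilbert schemes \cite{FR,Obl,VV}. Their basic properties are known. We include proofs of the versions that we need.

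\subsection{Definitions}

Let $\Sigma$ be a torus with one boundary component, with $\pi_1(\Sigma)=\langle a,b\rangle$ and $\lambda=aba^{-1}b^{-1}$. Its mapping class group is generated by $(a,b)\mapsto(a,ba)$ and $(a,b)\mapsto(ab,b)$. It fixes $\lambda$ and maps onto $\SL_2(\Z)$. Let $\varphi$ be the monodromy of $M$ and $A\in\SL_2(\Z)$ its image, so that
\[
\pi_1(M)=\langle a,b,\mu\mid \mu a\mu^{-1}=\varphi(a),\ \mu b\mu^{-1}=\varphi(b)\rangle .
\]
We assume throughout that $M$ is hyperbolic, that is, $|\tr A|\geq3$.

Let $\mathcal R$ be the variety of tuples $(X,Y,v,w,t)$, with $X,Y\in\SL_N(\C)$, a column vector $v$, a row vector $w$ and $t\in\C^\times$, satisfying
\begin{equation}\label{eq:moment}
t^{-1}XYX^{-1}Y^{-1}-1-vw=0 .
\end{equation}
The group $\GL_N(\C)$ acts freely on the open set where $v$ generates $\C^N$ under $X$ and $Y$. The quotient $V$ of this open set is projective over the affine quotient of $\mathcal R$ \cite{King}. It carries a tautological bundle $\mathcal E$ of rank $N$, and we put $L=\det\mathcal E$. A mapping class acts by substituting words in $X,Y$ and keeping $v,w,t$. Hence it acts on $V$, $\mathcal E$ and $L$. We write $\phi$ for the action of $\varphi$, and $V_t$ for the fiber of $V$ over $t$.

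Call $t$ \emph{admissible} if $t^k\neq1$ for $1\leq k\leq N$. For such $t$ the commutator is conjugate to $C_t$, and $v$ spans its distinguished eigenline. On a proper invariant subspace of dimension $k>0$ the commutator would have determinant $t^k$ or $t^{k-N}$, which is impossible. So $(X,Y)$ is irreducible, and $V_t$ is the affine variety of characters of $\pi_1(\Sigma)$ with boundary holonomy $C_t$.

\begin{lemma}
The map $t:V\to\C^\times$ is smooth of relative dimension $2N-2$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the left side of \eqref{eq:moment}. Suppose that a matrix $Z$ satisfies $\tr(Z\,d\Phi\,(1+vw)^{-1})=0$ for all variations with $t$ fixed. Varying $X$ and $Y$ shows that $Z$ commutes with both. Varying $w$ gives $Zv=0$. Since $v$ generates $\C^N$, we get $Z=0$. So $\Phi$ is a submersion, and the dimension is $2(N^2-1)+2N-2N^2$.
\end{proof}

\subsection{Almost commuting matrices}

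Put $\tau_k(X)=\tr\wedge^kX$. Let $\mathcal Q$ be the variety of triples $(X,Y,t)$, with arbitrary $N\times N$ matrices $X,Y$ and $t\in\C^\times$, such that $XY-tYX$ has rank at most one. For $t=1$ the first part of the next lemma is classical \cite{Gur}.

\begin{lemma}\label{lem:finite}
\begin{enumerate}
\item Let $(X,Y,t)\in\mathcal Q$. If $X$ and $Y$ are nilpotent, or if $t=1$, then $X$ and $Y$ are simultaneously triangularizable.
\item Every conjugation invariant regular function on $\mathcal Q$ is integral over the algebra generated by $t^{\pm1}$ and the $\tau_k(X),\tau_k(Y)$, $1\leq k\leq N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By induction it suffices to find a nontrivial common invariant subspace. We may assume that $X$ is singular and nonzero, after subtracting a scalar if $t=1$. If $Y$ does not preserve $\ker X$, then $XY-tYX$ takes a nonzero value in $\operatorname{im}X$. Its whole image then lies in $\operatorname{im}X$, so $Y$ preserves $\operatorname{im}X$.

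(2) The invariant ring is finitely generated and is graded by the degree in $(X,Y)$. By (1), all invariants of positive degree vanish wherever the $\tau_k(X)$ and $\tau_k(Y)$ vanish. The claim follows from the graded Nakayama lemma.
\end{proof}

The invariants of $\mathcal R$ are generated by $t^{\pm1}$ and the functions $\tr W$ and $wWv$, for words $W$ in $X,Y$. By \eqref{eq:moment} and the Cayley--Hamilton theorem, all of them come from $\mathcal Q$. Therefore
\[
\Pi=\bigl(t,(\tau_k(X))_{k<N},(\tau_k(Y))_{k<N}\bigr):V\longrightarrow B=\C^\times\times\C^{N-1}\times\C^{N-1}
\]
is projective, and it is finite over admissible $t$. By the dimension count, every component of $V$ dominates $B$.

\subsection{Coordinates and the volume form}

Let $X=\diag(x_1,\dots,x_N)$ and $t$ be generic, and put $w'=wYX$. Equation \eqref{eq:moment} becomes $(t^{-1}x_i-x_j)Y_{ij}=v_iw'_j$. Since $Y$ is invertible, we can normalize all $v_i$ to $1$. With $y_j=Y_{jj}$ we obtain
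\begin{equation}\label{eq:Y}
Y_{ij}=\frac{(1-t)x_j}{x_i-tx_j}\,y_j .
\end{equation}
By Cauchy's determinant formula, the principal minor of $Y$ on a set of indices $I$ is $d_I\prod_{i\in I}y_i$, where
\begin{equation}\label{eq:cauchy}
d_I=\prod_{i<j,\ i,j\in I}d_{ij},\qquad d_{ij}=\frac{t(x_i-x_j)^2}{(x_i-tx_j)(tx_i-x_j)} .
\end{equation}
Write $d=d_{\{1,\dots,N\}}$. The only constraints are $\prod x_i=1$ and $d\prod y_i=1$. Thus $V$ is irreducible, and $\C(V)$ is the field of $S_N$-invariants in
\[
F=\C(t,x_1,\dots,x_{N-1},y_1,\dots,y_{N-1}).
\]

\begin{lemma}\label{lem:volume}
The form $\Omega=d\log t\wedge\bigwedge_{i<N}(d\log x_i\wedge d\log y_i)$ is regular and nowhere zero on $V$. Mapping classes preserve it up to sign.
\end{lemma}

\begin{proof}
Take the product of the invariant volume forms in $X,Y,v,w,t$. Divide it by the differentials of the equations \eqref{eq:moment} and by the invariant volume form of $\GL_N(\C)$. The resulting form on $V$ has the stated properties, because the two generating twists preserve the volume form of $\SL_N(\C)^2$.

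To compute it, multiply \eqref{eq:moment} on the right by $YX$ and replace $w$ by $w'$. Both changes have determinant one. Apply Weyl's integration formula to $X$, and eliminate $Y$ using the equations, which are now linear. Up to a constant, the form is
\[
\frac{\prod_{i\neq j}(x_i-x_j)\,\prod_jw'_j}{\prod_{i,j}(t^{-1}x_i-x_j)}\ \Omega=\pm\,t^{N(N-1)/2}\,\Omega .
\]
Here we used $\prod_j w'_j=(t^{-1}-1)^N/d$.
\end{proof}

\subsection{The fiber over $t=1$}

For a fixed point $\chi\in V_t$ of $\phi$, put
\[
J(\chi)=\det(1-d\phi\mid T_\chi V_t),
\]
and let $c(\chi)$ be the scalar by which $\phi$ acts on $L_\chi$.

\begin{lemma}\label{lem:hilb}
The map $\phi$ has fixed points in $V_1$, and all of them satisfy $J\neq0$.
\end{lemma}

\begin{proof}
For $t=1$, Lemma \ref{lem:finite}(1) gives $w'Wv=\tr(W(XY-YX))=0$ for all words $W$. Hence $w=0$, and $X$ commutes with $Y$. As in \cite[Chapter 1]{Nak}, $V_1$ is then the variety of subschemes of length $N$ in $(\C^\times)^2$ whose points have product $(1,1)$. The map $\phi$ is induced by the automorphism of $(\C^\times)^2$ defined by $A$.

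Given an invariant subscheme, pass to a power of $\phi$ that fixes each point of its support. In suitable logarithmic coordinates at such a point, this power is $\diag(\kappa,\kappa^{-1})$ with $|\kappa|\neq1$. The tangent space of the Hilbert scheme is a direct sum over the support, so it suffices to consider this linear action on subschemes supported at the origin. At a monomial ideal the tangent eigenvalues are $\kappa^{\pm h}$, where $h$ runs over the hook lengths \cite[Chapter 5]{Nak}. None of them is $1$. Every connected component of the fixed locus is projective and invariant under the diagonal torus, so it contains a monomial ideal. It therefore consists of that ideal alone. This proves $J\neq0$. Monomial ideals at $(1,1)$ provide fixed points.
\end{proof}

\section{The Reidemeister torsion with a simple defect}\label{sec:torsion}

\subsection{Definitions}

Let $[\rho]\in X_N(M)$ and $\g=\mathfrak{sl}_N(\C)$, and assume $\rho(\lambda)=C_t$. The centralizer of $C_t$ in $\g$ is
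\[
\C\theta\oplus\s,\qquad \theta=\diag(1-N,1,\dots,1),\quad \s=\mathfrak{sl}_{N-1}(\C).
\]
The peripheral subgroup fixes $\theta$ and preserves $\s$. A simple defect lets $\rho(\lambda)$ move only in the direction $\theta$, so in the directions $\s$ we fill in the knot.

More precisely, attach a solid torus $U$ to $M$ so that $\lambda$ bounds a disk. The local system $\s_\rho$ on $\partial M$ extends over $U$, and we set
\[
C_*(\rho)=\bigl(C_*(M;\g_\rho)\oplus C_*(U;\s_\rho)\bigr)\big/\,C_*(\partial M;\s_\rho).
\]
This complex has one copy of $\g$ for each cell of $M$ and one copy of $\s$ for each remaining cell. We call $\rho$ \emph{$\gamma$-regular} if $\boldsymbol h_1=\theta\otimes\gamma$ and $\boldsymbol h_2=\theta\otimes\partial M$ form a basis of its homology. In that case $\Tor(M;\g_\rho,\gamma)$ is the torsion of $C_*(\rho)$ with respect to the cellular basis and $\boldsymbol h_1,\boldsymbol h_2$. We use the convention in which the torsion is linear in $\boldsymbol h_1$, as in the slope changing rule of \cite{GKY}.

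The choice of bases of $\g$ and $\s$ does not matter, since the Euler characteristics vanish. We order and orient the cells in the same way for all $\rho$. Another choice changes all torsions by a common sign. For $N=2$ we have $\s=0$, and this is the torsion of \cite{Porti,GKY}.

\subsection{A formula for the torsion}

Restriction to the fiber sends $[\rho]\in X_N(M)$ to a fixed point $\chi$ of $\phi$. By Schur's lemma, each fixed point with admissible $t$ has exactly $N$ extensions. They differ by multiplying $\rho(\mu)$ by an $N$-th root of unity. Put $m=e_\mu$. The map $\phi$ acts on $\mathcal E_\chi$ by the intertwiner that fixes $v$, namely $m\rho(\mu)^{-1}$. Hence
\begin{equation}\label{eq:cm}
c=m^N,\qquad e_\gamma=m^p\,t^{(1-N)q}\quad\text{for }\gamma=\mu^p\lambda^q .
\end{equation}

If $J(\chi)\neq0$, then $X_N(M)$ is smooth at $[\rho]$ with local coordinate $t$. For $N=2$ the next formula is due to Porti \cite{Porti} and Dubois \cite{Dub}, and we follow their argument.

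\begin{lemma}\label{lem:torsion}
Suppose that $J(\chi)\neq0$ and that $de_\gamma\neq0$ at $[\rho]$. Then $\rho$ is $\gamma$-regular and
\[
\Tor(M;\g_\rho,\gamma)=\epsilon\,\frac{d\log e_\gamma}{d\log e_\lambda}\,J(\chi),
\]
where the sign $\epsilon$ does not depend on $\rho$.
\end{lemma}

\begin{proof}
Let $G_*$ be the analogue of $C_*(\rho)$ for the closed fiber. By irreducibility and duality, $H_0(\Sigma;\g_\rho)=0$ and $H_1(\partial\Sigma;\g_\rho)$ injects into $H_1(\Sigma;\g_\rho)$. So the only homology of $G_*$ is
\[
H_1(G_*)=H_1(\Sigma;\g_\rho)/(\s\otimes\lambda).
\]
The trace form identifies this space with $T^*_\chi V$, and $\theta\otimes\lambda$ with a nonzero multiple of $dt$. The Wang sequence reads
\[
0\to H_2(C_*(\rho))\to H_1(G_*)\xrightarrow{\,1-\varphi_*\,}H_1(G_*)\to H_1(C_*(\rho))\to0 .
\]
It sends $\boldsymbol h_2$ to $\pm\theta\otimes\lambda$. On the quotient by $\theta\otimes\lambda$, the middle map has determinant $J(\chi)$. This is unchanged if $d\phi$ is replaced by its inverse, because $V_t$ has even dimension and $\det d\phi=1$. (The volume form in the proof of Lemma \ref{lem:volume} is preserved exactly by the two twists.)

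So $\rho$ is $\lambda$-regular. In the multiplicativity formula for torsions \cite{Tur}, the two copies of $G_*$ cancel, and the remaining sign depends only on dimensions. This gives $\Tor(M;\g_\rho,\lambda)=\epsilon J(\chi)$.

The cocycle $(d\rho/dt)\rho^{-1}$ of the curve $X_N(M)$ defines a linear functional on $H_1(C_*(\rho))$. Its value on $\theta\otimes\gamma$ is $-N\,d\log e_\gamma/dt$. Thus $\theta\otimes\gamma$ is homologous to $(d\log e_\gamma/d\log e_\lambda)\,\theta\otimes\lambda$, and the lemma follows.
\end{proof}

\section{A residue theorem for fixed points}\label{sec:res}

\subsection{Statement}

In this section $t:V\to\C^\times$ is any smooth morphism of relative dimension $n$ from an irreducible variety, and $L$ is a line bundle on $V$. Let $\phi$ be an automorphism of $(V,L)$ that preserves $t$. We write $\Fix$ for its fixed locus and $\Fix_t=\Fix\cap V_t$, and we define $J$ and $c$ on $\Fix$ as above. For a divisorial valuation $\nu$ of $\C(V)$, let $\phi\nu$ be the valuation $f\mapsto\nu(\phi^*f)$. We consider the following conditions.

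\begin{itemize}
\item[(A)] $V=\Vb\setminus D$ for a projective $\Q$-factorial dlt pair $(\Vb,D=D_1+\dots+D_r)$, and $t$ extends to a morphism $\Vb\to\Pb^1$. There is a rational top form $\Omega$ with $\dv\Omega=-D$ and $\phi^*\Omega=\pm\Omega$.
\item[(B)] If $\nu(t)=0$ and $\nu(D_i)=\phi\nu(D_i)$ for all $i$, then $\nu(D)=0$.
\item[(C)] If $\Omega$ has a pole along $\nu$, then $\phi\nu\neq\nu$.
\item[(D)] To each nonzero rational section $\sigma$ of $L$ is assigned an element $W(\sigma)\in K_2(\C(V))$, so that
\[
W(f\sigma)=W(\sigma)+\{f,t\},\qquad W(\phi^*\sigma)=\phi^*W(\sigma).
\]
The tame symbol of $W(\sigma)$ is trivial along every prime divisor of $V$ that dominates $\C^\times$ and does not occur in $\dv\sigma$.
\item[(E)] For some $t\in\C^\times$, the function $J$ has no zero on $\Fix_t$.
\end{itemize}

\begin{theorem}\label{thm:res}
Assume {\rm(A)--(E)}. Then $\Fix$ is proper over $\C^\times$, and $J$ has no zero on $\Fix_t$ for all but finitely many $t$. Moreover, the following hold for every $k\in\Z$.
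\begin{enumerate}
\item The rational function $\sum_{\Fix_t}c^k/J$ of $t$ has no pole in $\C^\times$.
\item Let $t\to0$ or $t\to\infty$. For $s\in\Q$, let $\Fix_t^s$ consist of the points on those branches of $\Fix$ along which $|c|\asymp|t|^s$. Then
\[
\sum_{\Fix^s_t}\frac{c^k}{J}=o\bigl(|t|^{ks}\bigr).
\]
\end{enumerate}
\end{theorem}

We use the following facts about a pair as in (A).
\begin{itemize}
\item[(i)] $\Vb$ is klt, and $\Oc_{\Vb}(G)$ is Cohen--Macaulay for every Weil divisor $G$ \cite[Corollary 5.25]{KM}.
\item[(ii)] Each intersection $\bigcap_{i\in I}D_i$ is a disjoint union of normal varieties of codimension $|I|$, and the pair has simple normal crossings at their generic points. The valuations of log discrepancy zero, which here are the poles of $\Omega$, are the monomial valuations at these generic points \cite[Theorem 4.16]{Kol}.
\item[(iii)] A differential form on the smooth locus of a klt variety extends regularly to any resolution \cite[Theorem 1.4]{GKKP}.
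\end{itemize}

\subsection{Proof of Theorem \ref{thm:res}}

As in the duality proof of the holomorphic Lefschetz formula \cite{TT}, we pull the class of the diagonal back to the graph of $\phi$. We do this in a logarithmic product in the sense of \cite{KS}, adapted to the singular variety $\Vb$. The use of $K_2$ in Step 3 is modeled on the study of ideal points in \cite{CCGLS}.

Fix a nonzero rational section $\sigma$ of $L$, and let $H$ be the closure of $\dv\sigma$ in $\Vb$. Write the points of $L$ as $\zeta\sigma(x)$. Define $c_\sigma\in\C(V)$ by $\phi^*\zeta=c_\sigma\zeta$, or equivalently by $\phi^*\sigma=c_\sigma^{-1}\sigma$.

\subsubsection*{Step 1: the class of the diagonal}
Consider the relative spectrum
\[
\mathcal V=\operatorname{Spec}_{\Vb}\bigoplus_{e\in\Z^r,\ k\in\Z}\Oc\Bigl(\sum_ie_iD_i-kH\Bigr)\,f_1^{e_1}\cdots f_r^{e_r}\,\zeta^k .
\]
The torus $T\times\C^\times$, with $T=(\C^\times)^r$, acts on it with finite stabilizers. Locally on $\Vb$, the variety $\mathcal V$ is finite over the product of $\Vb$ with a torus, so it is Cohen--Macaulay by (i). Over the smooth locus of $\Vb$ it is a torus bundle. There $f_i$ cuts out the preimage of $D_i$, and
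\[
\widetilde\Omega=\Omega\wedge df_1\wedge\dots\wedge df_r\wedge d\log\zeta
\]
is regular and nowhere zero. The complement has codimension at least two. So $\mathcal V$ is normal and Gorenstein, and $\widetilde\Omega$ generates its dualizing sheaf. We have $t=u\prod f_i^{a_i}$ for some integers $a_i$ and a unit $u$ on $\mathcal V$.

By (ii), the map $(f_1,\dots,f_r):\mathcal V\to\C^r$ is equidimensional, hence flat. So every component of $\mathcal V\times_{\C^r}\mathcal V$ dominates $\C^r$. It follows that
\[
\mathcal P=\{(x,y)\in\mathcal V\times\mathcal V:\ f_i(x)=f_i(y)\text{ for all }i,\ \ u(y)/u(x)=1\}
\]
is a complete intersection in $\mathcal V\times\mathcal V$. Adjunction trivializes its dualizing sheaf.

Let $\iota:\mathcal V\times\C^\times\to\mathcal P$ send $(x,\kappa)$ to $(x,\kappa x)$, where $\kappa$ rescales $\zeta$. This map is finite, because locally a power of $\kappa$ is the ratio of the values of a unit at the two points. Its image has codimension $n$. Duality for finite morphisms therefore sends the form $\kappa^k\,\widetilde\Omega\wedge d\log\kappa$ to a class in $H^n_{\operatorname{im}\iota}(\mathcal P,\Oc)$.

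Let $P$ be the quotient of $\mathcal P$ by $T\times\C^\times\times\C^\times$, with $T$ acting diagonally. It is affine over $\Vb\times\Vb$ and contains $V\times_{\C^\times}V$ as an open subset. The image of $\iota$ is the preimage of the closure $\Delta\subset P$ of the diagonal. Let $\mathcal L_k$ be the sheaf on $P$ of $T$-invariant functions of weight $(-k,k)$. Taking the component of this weight, we obtain
\[
\delta_k\in H^n_\Delta(P,\mathcal L_k).
\]
Near a point of $V$, choose fiber coordinates $z_1,\dots,z_n$ and a regular linear coordinate $\zeta'$ on $L$, and write $\Omega=\varrho\,dz_1\wedge\dots\wedge dz_n\wedge d\log t$. Up to a fixed sign, $\delta_k$ is the residue symbol
\begin{equation}\label{eq:symbol}
\begin{bmatrix}(\zeta'(y)/\zeta'(x))^k\,\varrho(x)^{-1}\\ z_1(y)-z_1(x),\ \dots,\ z_n(y)-z_n(x)\end{bmatrix}.
\end{equation}

\subsubsection*{Step 2: the graph}
Choose a smooth projective compactification $\Gamma$ of $V$, with simple normal crossing boundary $E$, such that the identity and $\phi$ extend to morphisms $\pi_1,\pi_2:\Gamma\to\Vb$. After blowing up in $E$, we may assume that for each $i$ the positive and negative parts of $\pi_2^*D_i-\pi_1^*D_i$ have disjoint supports. Let $\Gamma'$ be the complement of all these supports. The $\Q$-divisor
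\[
C=\dv c_\sigma-\pi_1^*H+\pi_2^*H
\]
is supported on $E$.

Locally over $\Vb\times\Vb$, a section of $\mathcal L_k$ restricts on the graph of $\phi$ to a sum of functions $\pi_1^*\alpha\cdot\pi_2^*\beta\cdot c_\sigma^k$. Here $\alpha\in\Oc(G)$ and $\beta\in\Oc(-G)$ for some $G=\sum e_iD_i+kH$. On $\Gamma'$ such a function has divisor at least $kC$. The case $k=0$ shows that the graph extends to a morphism $g:\Gamma'\to P$. With $Z=g^{-1}(\Delta)$, we obtain classes
\[
g^*\delta_k\in H^n_Z\bigl(\Gamma',\Oc(-\lceil kC\rceil)\bigr).
\]

\emph{The set $Z$ is compact.} Let $q\in\Gamma$ be in its closure. Then $\pi_1(q)=\pi_2(q)$. Let $h$ be a local equation of a multiple of $D_i$ at this point. The function $h(y)/h(x)$ is regular on the corresponding open set of $P$ and equals $1$ on $\Delta$. If $q$ lay in the support of $\pi_2^*D_i-\pi_1^*D_i$, then $\pi_2^*h/\pi_1^*h$ would tend to $0$ or $\infty$ at $q$. So $q\in\Gamma'$, and hence $q\in Z$.

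Now let $\nu$ be the valuation of a component of $E$ that meets $Z$. Then $\nu(D_i)=\phi\nu(D_i)$ for all $i$, and $\nu(D)>0$. By (B) we have $\nu(t)\neq0$. So the part of $Z$ over $\C^\times$ is exactly $\Fix$, which is therefore proper over $\C^\times$. The image of $\{J=0\}$ in $\C^\times$ is then Zariski closed, and it is finite by (E).

\emph{The form $\Omega$ is regular near $Z$.} Suppose that it has a pole along a valuation $\nu$ as above. Then it also has a pole along $\phi\nu$. By (ii), the two valuations are monomial, with the same weights, along components of the same intersection of the $D_i$. These components meet, because $\pi_1=\pi_2$ on $Z$. So they coincide, and $\phi\nu=\nu$. This contradicts (C).

\subsubsection*{Step 3: the slope is locally constant}
Let $q\in Z\cap E$ and $o=\pi_1(q)=\pi_2(q)$. We claim that
\begin{equation}\label{eq:slope}
C=s\cdot\dv t\quad\text{near }q,\quad\text{for some }s\in\Q .
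\end{equation}
We work with rational coefficients. Choose $h,h_i\in\C(V)^\times\otimes\Q$ whose divisors near $o$ are $H$ and $D_i$. Put
\[
W_o=W(\sigma)-\{h,t\},\qquad c_o=c_\sigma\,\phi^*h/h .
\]
Then $\dv c_o=C$ near $q$, and (D) gives
\begin{equation}\label{eq:K2}
W_o-\phi^*W_o=\{c_o,t\}.
\end{equation}

Since $t(o)$ is $0$ or $\infty$, a prime divisor through $o$ either lies in $D$ or dominates $\Pb^1$. By (D), the tame symbols of $W_o$ near $o$ are thus supported on the $D_i$. The divisors of the tame symbols of an element of $K_2$ add up to zero \cite{Rost}. So the tame symbol on the normal variety $D_i$ has zeros and poles only along the $D_i\cap D_j$, and the orders there on $D_i$ and on $D_j$ are opposite. By (ii), subtracting suitable multiples of the $\{h_i,h_j\}$ makes all these tame symbols units at $o$. Lifting them to units $u_i$ at $o$, we can write
\[
W_o=\sum_{i<j}\varepsilon_{ij}\{h_i,h_j\}+\sum_i\{h_i,u_i\}+W',\qquad\varepsilon_{ij}\in\Q,
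\]
where $W'$ has no tame symbols near $o$. The 2-form $d\log W'$ is regular on the smooth locus near $o$. By (iii), its pullbacks by $\pi_1$ and $\pi_2$ are regular at $q$.

Let $\nu,\nu'$ be the valuations of two components of $E$ through $q$. The corresponding double residue of $\pi_1^*d\log W_o$ at $q$ is
\[
\sum_{i<j}\varepsilon_{ij}\bigl(\nu(D_i)\nu'(D_j)-\nu'(D_i)\nu(D_j)\bigr).
\]
Since $q\in\Gamma'$, the form $\pi_2^*d\log W_o$ has the same double residue. So \eqref{eq:K2} gives $\nu(c_o)\nu'(t)=\nu'(c_o)\nu(t)$. As $\nu(t)$ and $\nu'(t)$ are nonzero, this proves \eqref{eq:slope}.

\subsubsection*{Step 4: integration along the fibers}
Let $U\subset\Gamma'$ be open in the classical topology, and suppose that $Z\cap U$ is proper over an open set of $\Pb^1$ containing $t(U)$. A class in $H^n_{Z\cap U}(U,K_U)$ is represented by a $\bar\partial$-closed form of type $(n+1,n)$ whose support is proper over that open set. Its direct image under $t$ is a $\bar\partial$-closed current of type $(1,0)$, hence a holomorphic 1-form. For generic $t$ this direct image is a sum of Grothendieck residues. For the class $g^*\delta_k\cdot\Omega$, formula \eqref{eq:symbol} shows that it is a fixed nonzero constant times
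\[
\Bigl(\sum_{\Fix_t\cap U}\frac{c^k}{J}\Bigr)\frac{dt}{t}.
\]
Taking $U=V$ proves (1).

By Steps 2 and 3, the part of $Z$ over a small disk around $t=0$ is covered by finitely many disjoint open sets $U_s$, such that $\Omega$ is holomorphic and $C=s\cdot\dv t$ on $U_s$. At fixed points near $q$ we have $|c|=|c_o|$, so $\Fix_t\cap U_s=\Fix_t^s$. On $U_s$ the class $t^{-\lfloor ks\rfloor}g^*\delta_k\cdot\Omega$ has holomorphic coefficients, so its direct image is holomorphic at $0$. Hence $\sum_{\Fix_t^s}c^k/J$ has order at least $\lfloor ks\rfloor+1>ks$ there. This proves (2) at $0$. For $\infty$, replace $t$ by $t^{-1}$ and $W$ by $-W$. \qed

\section{The vanishing identity}\label{sec:proof}

We return to the variety $V$ of Section \ref{sec:moduli}. Condition (E) holds by Lemma \ref{lem:hilb}. We verify (A)--(D) and then deduce Theorem \ref{thm:main}.

Given a divisorial valuation $\nu$ of $\C(V)$, we extend it to an algebraic closure and write $|f|=\exp(-\nu(f))$. On any model of $F$, the form $\Omega$ has at most simple poles, and they lie exactly along the valuations that are monomial in $t$ and the $x_i,y_i$ with $i<N$. Under a finite extension, $1+\ord\Omega$ is multiplied by the ramification index. So $\Omega$ has at most a simple pole along $\nu$, and it has one if and only if the extension of $\nu$ to $F$ is monomial.

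\subsection{A compactification}

Let $\Pb\supset\C^{N-1}$ be the weighted projective space in which the $k$-th coordinate has weight $\min(k,N-k)$ and the homogenizing coordinate has weight one. Let $\Pb'\to\Pb^1$ be the $\Pb$-bundle whose two charts have affine fiber coordinates $t^{k(N-k)}\tau_k(X)$ over $t\neq\infty$ and $t^{-k(N-k)}\tau_k(X)$ over $t\neq0$. Then $\overline B=\Pb'\times\Pb$ is a projective compactification of $B$. Its boundary divisors are the two fibers over $t=0,\infty$ and the two divisors at infinity $\infty_X,\infty_Y$.

\begin{lemma}\label{lem:A}
Condition {\rm(A)} holds for a variety $\Vb$ on which $\Pi$ extends to a morphism $\Vb\to\overline B$.
\end{lemma}

\begin{proof}
We first show that $\Omega$ has a pole along every valuation $\nu$ of $\C(V)$ lying over a boundary divisor of $\overline B$. A mapping class exchanges the valuations $\infty_X$ and $\infty_Y$, so we may omit $\infty_Y$.

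Consider the monomial valuations of $\C(t,x)$ given by
\[
\log|t|=0,\ \ \log|x_i|=\operatorname{sgn}(N+1-2i),\qquad\text{or}\qquad \log|t|=\mp1,\ \ \log|x_i|=N+1-2i .
\]
In each case the leading forms of $t,\tau_1(X),\dots,\tau_{N-1}(X)$ are algebraically independent. So these valuations restrict to those of the three boundary divisors of $\Pb'$. After permuting the $x_i$ and rescaling, $\nu$ agrees with one of them on $\C(t,x)$. In each case \eqref{eq:cauchy} gives $|d_{ij}|=1$.

The elements $\tau_k(Y)=\sum_{|I|=k}d_I\prod_{i\in I}y_i$ with $k<N$ are units, and their residues are algebraically independent over the residue field of $\C(t,x)$. If exactly $k>0$ of the $|y_i|$ exceeded $1$, then one term of $\tau_k(Y)$ would dominate and give $|\tau_k(Y)|>1$. Since $d\prod y_i=1$, all $y_i$ are therefore units. The residues of the $\tau_k(Y)$ are rational functions of those of $y_1,\dots,y_{N-1}$, so the latter are also algebraically independent. Thus $\nu$ is monomial, as required.

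Now take a smooth projective compactification $V'$ of $V$, with simple normal crossing boundary $D'$ and a morphism to $\overline B$. Let $V'\to V_0\to\overline B$ be the Stein factorization, so that $V'\to V_0$ is birational. The divisor $R=\dv\Omega+D'\sim K_{V'}+D'$ is effective and supported on $D'$. We have just shown that it is exceptional over $V_0$. By \cite[Theorem 1.8]{Bir}, in this situation the minimal model program for $K_{V'}+D'$ over $V_0$, with scaling of an ample divisor, terminates with a $\Q$-factorial dlt pair $(\Vb,D)$ on which $R$ is contracted. Every curve contracted by a step of the program lies in the transform of $R$, hence over $\overline B\setminus B$. Since $\Pi$ is proper, the preimage of $B$ remains equal to $V$. So $V=\Vb\setminus D$ and $\dv\Omega=-D$.
\end{proof}

\subsection{The monodromy at infinity}

For a primitive class $p\in H_1(\Sigma;\Z)=\Z a\oplus\Z b$, let $X_p$ be the holonomy, at the generic point of $V$, of the simple closed curve in the class $p$. It is defined up to conjugacy, and $\phi^*X_p$ is conjugate to $X_{Ap}$. Given $\nu$, let $h(p)\geq0$ be the logarithm of the largest absolute value of an eigenvalue of $X_p$. We extend $h$ to $\Q^2$ by positive homogeneity.

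\begin{lemma}\label{lem:convex}
If $|t|=1$, then $h$ is convex.
\end{lemma}

\begin{proof}
We claim that for every basis $\{p,q\}$ of $\Z^2$,
\begin{align}
h(p+q)&\leq h(p)+h(q),\label{eq:upper}\\
h(kp+q)+h(kp-q)&\geq 2k\,h(p)\qquad\text{for all large }k.\label{eq:lower}
\end{align}
By applying a mapping class to $\nu$, we may assume $(p,q)=(a,b)$.

For \eqref{eq:upper}, divide each of $X$ and $Y$ by an eigenvalue of largest absolute value. The result is still a point of $\mathcal Q$. Lemma \ref{lem:finite}(2) now gives $|\tau_k(XY)|\leq1$ for all $k$, which is \eqref{eq:upper}.

For \eqref{eq:lower}, let $I$ be the set of indices for which $|x_i|$ is largest. The principal minor of $Y^{-1}$ on $I$ equals that of $Y$ on the complement of $I$. So the product of the principal minors of $Y$ and $Y^{-1}$ on $I$ is $\prod_{i\in I,\,j\notin I}d_{ij}^{-1}$, which has absolute value $1$. For large $k$ the term indexed by $I$ dominates in $\tau_{|I|}(X^kY^{\pm1})$. Hence
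\[
\log\bigl|\tau_{|I|}(X^kY)\,\tau_{|I|}(X^kY^{-1})\bigr|=2k\,|I|\,h(a),
\]
and \eqref{eq:lower} follows.

Let $q',p,q$ be consecutive primitive vectors of a complete unimodular fan, so that $q+q'=jp$ for an integer $j$. For large $k$, the two inequalities give
\[
h(q)+h(q')\geq h(kp+q)+h(kp-q)-(2k-j)\,h(p)\geq j\,h(p).
\]
So the piecewise linear interpolation of $h$ on this fan is convex. Any finite set of rational rays belongs to such a fan, and the lemma follows.
\end{proof}

Write $Aa=\alpha a+\beta b$ and $Ab=\alpha'a+\beta'b$. The off-diagonal entries are nonzero. After conjugating $\varphi$ by a high power of a Dehn twist, which does not change $M$, we may assume that $\alpha$ and $\beta'$ have opposite signs. Then $\bigl||\alpha|-|\beta'|\bigr|=|\tr A|\geq3$.

\begin{lemma}
Condition {\rm(B)} holds.
\end{lemma}

\begin{proof}
Let $\nu$ be as in (B). By Lemma \ref{lem:convex}, $\|p\|=\max(h(p),h(-p))$ is a seminorm. The Newton polygon of the characteristic polynomial of $X$ gives
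\[
\|a\|=\max_{0<k<N}\frac{\max(0,\log|\tau_k(X)|)}{\min(k,N-k)}=\nu(\Pi^*\infty_X).
\]
Likewise $\|b\|=\nu(\Pi^*\infty_Y)$. Both pullbacks are combinations of the $D_i$, so $\|Aa\|=\|a\|$ and $\|Ab\|=\|b\|$. Apply the triangle inequality to $Aa=\alpha a+\beta b$ and to $a=\beta'Aa-\beta Ab$. It shows that both $|\alpha|\,\|a\|$ and $|\beta'|\,\|a\|$ lie within $\|a\|$ of $|\beta|\,\|b\|$. Hence $3\|a\|\leq2\|a\|$, and so $\|a\|=\|b\|=0$. Thus $\nu$ is centered over $B$, that is, in $V$.
\end{proof}

\begin{lemma}
Condition {\rm(C)} holds.
\end{lemma}

\begin{proof}
Suppose that $\phi\nu=\nu$ and that $\nu$ is monomial on $F$. Put $\xi_i=\log|x_i|$ and $\eta_i=\log|y_i|$ for $1\leq i\leq N$.

A primitive class $p=ja+kb$ with $k>0$ is represented by a word in which $b$ occurs $k$ times and $b^{-1}$ does not occur. By \eqref{eq:Y}, $\tr X_p$ is a homogeneous polynomial of degree $k$ in $y_1,\dots,y_N$ over $\C(t,x)$, and the coefficient of $y_i^k$ is $x_i^j$. Distinct monomials of degree $k$ remain distinct when $y_N$ is eliminated. Since $\nu$ is monomial,
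\[
j\xi_i+k\eta_i\leq\log|\tr X_p|\qquad\text{for all }i.
\]
The right side is constant on each $A$-orbit. Take $p=\pm A^la$, with the sign chosen so that $k>0$. Divide by $k$ and let $l\to\pm\infty$. We obtain
\begin{equation}\label{eq:eigen}
\vartheta_\pm\,\xi_i+\eta_i\leq0\qquad\text{for all }i,
\end{equation}
where $\vartheta_\pm a+b$ are the two eigenvectors of $A$.

On the other hand, $\sum\xi_i=0$ and $\sum\eta_i=-\log|d|$. If $|x_i|\geq|x_j|$, then the numerator of $d_{ij}$ has absolute value $|t||x_i|^2$. Its denominator has at least this absolute value, because $\nu$ is monomial. So $\sum\eta_i\geq0$, and all the inequalities \eqref{eq:eigen} are equalities. Since $\vartheta_+\neq\vartheta_-$, all $\xi_i$ and $\eta_i$ vanish, and $|d|=1$. But now $|d_{ij}|=\min(|t|,|t|^{-1})$, so $|t|=1$. Thus $\nu$ is trivial, a contradiction.
\end{proof}

\subsection{A class in $K_2$}

\begin{lemma}
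Condition {\rm(D)} holds.
\end{lemma}

\begin{proof}
Let $K=\C(V)$. Given $\sigma$, choose a basis of the generic fiber of $\mathcal E$ that consists of $v$ and a basis of $\ker w$, and whose exterior product is $\sigma$. In this basis $XYX^{-1}Y^{-1}=C_t$. The Steinberg group $\mathrm{St}(K)$ is a central extension of $\SL(K)$ by $K_2(K)$ \cite{Mil}. Fix a lift $\widetilde C_t\in\mathrm{St}(\C(t))$ of $C_t$. For any lifts $\widetilde X,\widetilde Y$, put
\[
W(\sigma)=\widetilde X\widetilde Y\widetilde X^{-1}\widetilde Y^{-1}\widetilde C_t^{-1}\in K_2(K).
\]

Changing the basis of $\ker w$ by $G\in\GL_{N-1}(K)$ changes this element by the commutator of $\widetilde C_t$ with a lift of $\diag(1,G,\det G^{-1})$. This commutator is multiplicative in $G$, so it depends only on $\det G$. By the formula for diagonal matrices \cite[\S8]{Mil}, it equals $\pm\{\det G,t\}$ with a fixed sign. So $W(\sigma)$ is well defined, and $W$ or $-W$ satisfies the first identity in (D).

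For the second identity, lift $\phi^*X$ and $\phi^*Y$ by evaluating the words $\varphi(a)$ and $\varphi(b)$ at $\widetilde X,\widetilde Y$, and use $\varphi(\lambda)=\lambda$.

Finally, let $\Oc$ be the local ring of a prime divisor as in (D). It contains $\C(t)$, so $wv=t^{-N}-1$ is a unit and the basis can be chosen over $\Oc$. Then $W(\sigma)$ comes from $K_2(\Oc)$ and has trivial tame symbol.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Theorem \ref{thm:res} now applies. Let $S\subset\Pb^1$ be a finite set containing $0$, $\infty$, the inadmissible values of $t$, and the values over which $J$ has a zero. For admissible $t$ the set $\Fix_t$ is compact and affine, hence finite. So $X_N(M)$ has finitely many points over $S$, and over $\Pb^1\setminus S$ it is a finite unramified cover. Let $\overline X$ be the smooth completion of this cover.

Choose $z\in\C^\times$ that is neither a critical value of $e_\gamma$ on $\overline X$ nor a value taken over $S$, on $\overline X$ or on $X_N(M)$. This excludes finitely many $z$. Then $e_\gamma^{-1}(z)$ is finite, and its points are $\gamma$-regular by Lemma \ref{lem:torsion}. Consider the meromorphic forms
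\[
\omega=\frac{d\log t}{J},\qquad \omega_z=\frac{z}{e_\gamma-z}\,\omega
\]
on $\overline X$. By Lemma \ref{lem:torsion}, the residue of $\omega_z$ at $[\rho]\in e_\gamma^{-1}(z)$ is
\[
\frac{\epsilon}{(1-N)\Tor(M;\g_\rho,\gamma)} .
\]
All other poles lie over $S$. It remains to show that their residues add up to zero.

We divide the points over $S$ into clusters. The points over a given $t_0\in S\cap\C^\times$ form one cluster. There $m$ is finite and nonzero, by \eqref{eq:cm} and the properness of $\Fix$. Over each of $0$ and $\infty$, the points with a given value of $\ord m/\ord t$ form one cluster. We claim that for every cluster $Q$,
\begin{equation}\label{eq:cluster}
\sum_{Q}\operatorname{Res}\,(m^kt^j\,\omega)=0\qquad\text{whenever }m^kt^j\text{ is regular on }Q .
\end{equation}
Indeed, the left side is the residue at $t(Q)$ of $t^j\bigl(\sum m^k/J\bigr)\,dt/t$, where the sum runs over the sheets near $Q$. By \eqref{eq:cm}, this sum vanishes unless $N$ divides $k$. In that case it is $N$ times the sum of $c^{k/N}/J$ over the corresponding fixed points. Theorem \ref{thm:res} then shows that the form is holomorphic at $t(Q)$.

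On each cluster $Q$, one of the monomials $e_\gamma^{\pm1}$ is regular. Call it $e$. The factor $z/(e_\gamma-z)$ is a rational function of $e$ that is regular on the finite set $e(Q)$. So it agrees there, to any prescribed order, with a polynomial in $e$. By \eqref{eq:cluster}, the residues of $\omega_z$ on $Q$ add up to zero. The residue theorem on $\overline X$ completes the proof. \qed

\begin{remark}\label{rmk:two}
Let $N=2$. Only finitely many irreducible characters have $\tr\rho(\lambda)=\pm2$. Indeed, those that remain irreducible on the fiber come from the compact sets $\Fix_{\pm1}$, whose images in the affine character variety of $\Sigma$ are finite. Each of the others is determined by a character of $H_1(\Sigma;\Z)$ that $A$ sends to its inverse, and there are finitely many of these. So for generic $z$, the set $e_\gamma^{-1}(z)$ is in bijection with the set of all irreducible characters with $\tr\rho(\gamma)=z+z^{-1}$.
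\end{remark}

\subsection{Numerical verification}

Take the figure-eight knot, $N=3$ and $\gamma=\lambda$. As $t\to1$, the torsions tend to the values of $\epsilon J$ on $\Fix_1$, which can be read off from the proof of Lemma \ref{lem:hilb}. Here $\tr A=3$, and the numbers $n_k=\det(1-A^k)$ are $-1,-5,-16$ for $k=1,2,3$. The value of $J$ is the determinant on the full Hilbert scheme divided by $n_1$. There are ten fixed points:
\[
\begin{array}{l|c|c}
\text{subscheme}&\text{number}&J\\ \hline
\text{monomial ideal of shape }(3)\text{ or }(1,1,1)&2&n_2n_3=80\\
\text{monomial ideal of shape }(2,1)&1&n_1n_3=16\\
\text{the identity and an orbit of period }2&2&n_2=-5\\
\text{an orbit of period }3&5&n_3/n_1=16
\end{array}
\]
The sum of the inverses is $\frac2{80}+\frac1{16}-\frac25+\frac5{16}=0$, in agreement with Theorem \ref{thm:main}.

\section{Further directions}\label{sec:further}

Theorem \ref{thm:main} does not address maximal defects for $N\geq3$. For them, the analogue of the hypothesis in Conjecture \ref{conj} is that the irreducible $\SL_N(\C)$-characters form a variety of pure dimension $N-1$. For the figure-eight knot this holds when $N=3$ \cite{HMP}, and it would be interesting to decide the identity in that case.

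For infinitely many $N$, however, the hypothesis fails for this knot. Its group has a subgroup of finite index $j$ that maps onto a free group of rank two \cite{CLR}. Inducing irreducible representations of rank $k$ gives a family of dimension $k^2-1$ of semisimple characters of rank $jk$. If the hypothesis held for all large $N$, then, since $H_1(M;\Z)=\Z$, the irreducible $\GL_N(\C)$-characters would have dimension $O(N)$. The semisimple characters of rank $jk$ would then have dimension $O(k)$, a contradiction. An identity for maximal defects in all ranks would therefore have to deal with components of excess dimension.

Another question concerns fibers of higher genus. The smooth family $V$ and the class $W$ can be constructed in the same way for any genus. Our proofs of conditions (A), (B), (C) and (E) use the torus, and we do not know when these conditions hold in general.

\begin{thebibliography}{99}

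\bibitem{Bir} C.~Birkar, Existence of log canonical flips and a special LMMP, \emph{Publ. Math. IH\'ES} 115 (2012).

\bibitem{CCGLS} D.~Cooper, M.~Culler, H.~Gillet, D.~Long and P.~Shalen, Plane curves associated to character varieties of 3-manifolds, \emph{Invent. Math.} 118 (1994).

\bibitem{CLR} D.~Cooper, D.~Long and A.~Reid, Essential closed surfaces in bounded 3-manifolds, \emph{J. Amer. Math. Soc.} 10 (1997).

\bibitem{Dub} J.~Dubois, Non abelian twisted Reidemeister torsion for fibered knots, \emph{Canad. Math. Bull.} 49 (2006).

\bibitem{FR} V.~Fock and A.~Rosly, Poisson structure on moduli of flat connections on Riemann surfaces and the $r$-matrix, \emph{Amer. Math. Soc. Transl. Ser. 2} 191 (1999).

\bibitem{GKRY} D.~Gang, N.~Kim, M.~Romo and M.~Yamazaki, Aspects of defects in 3d-3d correspondence, arXiv:1510.05011.

\bibitem{GKY} D.~Gang, S.~Kim and S.~Yoon, Adjoint Reidemeister torsions from wrapped M5-branes, arXiv:1911.10718.

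\bibitem{GKKP} D.~Greb, S.~Kebekus, S.~Kov\'acs and T.~Peternell, Differential forms on log canonical spaces, \emph{Publ. Math. IH\'ES} 114 (2011).

\bibitem{Gur} R.~Guralnick, A note on pairs of matrices with rank one commutator, \emph{Linear Multilinear Algebra} 8 (1979).

\bibitem{HMP} M.~Heusener, V.~Mu\~noz and J.~Porti, The $\SL(3,\C)$-character variety of the figure eight knot, \emph{Illinois J. Math.} 60 (2016).

\bibitem{IM} T.~Ishibashi and Y.~Mizuno, Adjoint Reidemeister torsion of 3-manifolds with torus boundary for semisimple algebraic groups, arXiv:2603.00816.

\bibitem{KS} K.~Kato and T.~Saito, Ramification theory for varieties over a perfect field, \emph{Ann. of Math.} 168 (2008).

\bibitem{King} A.~King, Moduli of representations of finite-dimensional algebras, \emph{Quart. J. Math.} 45 (1994).

\bibitem{Kol} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge University Press, 2013.

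\bibitem{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem{Mil} J.~Milnor, \emph{Introduction to algebraic $K$-theory}, Princeton University Press, 1971.

\bibitem{Nak} H.~Nakajima, \emph{Lectures on Hilbert schemes of points on surfaces}, American Mathematical Society, 1999.

\bibitem{Obl} A.~Oblomkov, Double affine Hecke algebras and Calogero--Moser spaces, arXiv:math/0303190.

\bibitem{Porti} J.~Porti, Torsion de Reidemeister pour les vari\'et\'es hyperboliques, \emph{Mem. Amer. Math. Soc.} 128 (1997).

\bibitem{Rost} M.~Rost, Chow groups with coefficients, \emph{Doc. Math.} 1 (1996).

\bibitem{TT} D.~Toledo and Y.~L.~Tong, Duality and intersection theory in complex manifolds II, \emph{Ann. of Math.} 108 (1978).

\bibitem{TY} A.~T.~Tran and Y.~Yamaguchi, Adjoint Reidemeister torsions of once-punctured torus bundles, arXiv:2109.07058.

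\bibitem{Tur} V.~Turaev, Reidemeister torsion in knot theory, \emph{Russian Math. Surveys} 41 (1986).

\bibitem{VV} M.~Varagnolo and E.~Vasserot, Double affine Hecke algebras at roots of unity, arXiv:math/0603744.

\bibitem{Yoon1} S.~Yoon, A vanishing identity on adjoint Reidemeister torsions of twist knots, arXiv:2002.12576.

\bibitem{Yoon2} S.~Yoon, Adjoint Reidemeister torsions of two-bridge knots, arXiv:2009.12051.

\end{thebibliography}

\end{document}
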